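# The higher inductive integers by three inversions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altenkirch and Scoccola define the integers as the higher inductive type $\mathbb Z_b$ generated by a point and a bi-invertible successor. Their main theorem says that a map out of $\mathbb Z_b$ is determined by its behaviour on zero and successor. We prove this directly from the induction principle. The premises of that principle form a triangular system, which we solve by taking three inverses in the right order. No coherence condition remains to be verified, and univalence is not used. The same method handles the half-adjoint presentation $\mathbb Z_h$, where their approach led to a four-dimensional filling problem.

## 1. Introduction

The higher inductive type $\mathbb Z_b$ of [AS] has the constructors

$$0:\mathbb Z_b,\qquad \mathsf{succ},\ \mathsf{pred}_1,\ \mathsf{pred}_2:\mathbb Z_b\to\mathbb Z_b,$$

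$$\mathsf{sec}(z):\mathsf{pred}_1(\mathsf{succ}\,z)=z,\qquad \mathsf{ret}(z):\mathsf{succ}(\mathsf{pred}_2\,z)=z\qquad(z:\mathbb Z_b).$$

There is no truncation constructor. A map is *bi-invertible* if it has a left inverse and a right inverse. Given a type $T$, a point $t:T$ and a bi-invertible $s:T\to T$, recursion gives a map $r=\mathsf{rec}(T,t,s):\mathbb Z_b\to T$ with $r(0)\equiv t$ and $r(\mathsf{succ}\,z)\equiv s(r\,z)$.

The main result of [AS] and its principal consequence are the following.

**Theorem A** ([AS, Theorem 2.4]). *Let $T$ be any type, let $t:T$, and let $s:T\to T$ be bi-invertible. If $f:\mathbb Z_b\to T$ satisfies $f(0)=t$ and $s\circ f=f\circ\mathsf{succ}$, then $f=\mathsf{rec}(T,t,s)$.*

**Theorem B** ([AS, Theorem 3.2]). *The type $\mathbb Z_b$ is equivalent to the type $\mathbb Z_w$ of signed natural numbers. In particular, it is a set.*

### Earlier proofs

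Cavallo [Cav] first verified Theorem B, in the cubical proof assistant redtt.

Altenkirch and Scoccola introduce a five-component notion of morphism between bi-invertible maps. They prove uniqueness for such morphisms by filling a cube for each path constructor. They then use univalence to show that four of the five components are redundant. They note that univalence can be avoided at the cost of non-trivial path algebra.

The shortest earlier proof I know is in the Coq-HoTT library [Lib]; I describe it from memory. It first derives *reversible induction*: a family $P$ has a section if it has a point over $0$ and equivalences $P(z)\simeq P(\mathsf{succ}\,z)$. It uses these equivalences as the successor case of the induction, and checks the case of $\mathsf{sec}$ by a transport calculation involving a triangle identity for $\mathsf{succ}$. Section 5 spells out this route, so that the comparison can be checked here.

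Reversible induction is well known. It appears for signed integers in [BBGS, §3.4] and for path spaces of coequalizers in [KvR, Theorem 1]. Its equivalence with initiality is recorded in [SW, §3]. I claim no novelty for the principle or for deducing uniqueness from it. The difficulty for $\mathbb Z_b$ is to obtain it from the eliminator.

### What is new

1. **A derivation of reversible induction with nothing to calculate (Lemma 1).** We choose the case of $\mathsf{pred}_1$ first and then solve for the case of $\mathsf{succ}$. Both path cases become instances of $e(e^{-1}u)=u$. This removes the morphisms, cubes and univalence of [AS], and also the triangle identity and transport calculation of the shorter route.

2. **The half-adjoint case (Theorem C).** We prove Theorems A and B for Capriotti's type $\mathbb Z_h$ from its eliminator. According to [AS, §1.2], the proof announced in [PA] that $\mathbb Z_h$ is a set is flawed, and the proof in [KvR] assumes initiality. Passing from the eliminator to initiality is left unresolved in [AS, §6], because it appeared to require filling a four-dimensional cube.

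No result of [AS] is used. The proofs below have not been machine-checked.

## 2. Conventions

We work in intensional Martin-Löf type theory with the notation of [HoTT]. Thus $p_*$ is transport along $p$, and $\equiv$ is judgmental equality. Function extensionality is used only to turn the final homotopy in Theorem A, and in its analogue for $\mathbb Z_h$, into an equality of functions.

An *equivalence* $e:A\simeq B$ means a map supplied with a map $e^{-1}$ and with paths $e^{-1}(e\,a)=a$ and $e(e^{-1}b)=b$. No coherence between these paths is required. We use four textbook facts, and recall their proofs for completeness.

**(E1)** *Composites and inverses of equivalences are equivalences.* This is immediate.

**(E2)** *Transport along a path is an equivalence, and so is concatenation with a fixed path on either side.* Use path induction.

**(E3)** *The left inverse of a bi-invertible map is also a right inverse, so the map is an equivalence.* If $l$ and $r$ are the left and right inverses of $s$, then
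$$s(l\,y)=s(l(s(r\,y)))=s(r\,y)=y.$$

**(E4)** *If $s$ is an equivalence, so is $\mathsf{ap}_s:(x=y)\to(s\,x=s\,y)$* [HoTT, Theorem 2.11.1]. We argue as in [SW, §2.3]. Write $\eta_x:s^{-1}(s\,x)=x$ and put $k(q):\equiv\eta_x^{-1}\cdot\mathsf{ap}_{s^{-1}}(q)\cdot\eta_y$. Path induction gives $k(\mathsf{ap}_s\,p)=p$, so $\mathsf{ap}_s$ is left-cancellable. By symmetry so is $\mathsf{ap}_{s^{-1}}$, and hence so is $k$. Cancelling $k$ in $k(\mathsf{ap}_s(k\,q))=k\,q$ gives $\mathsf{ap}_s(k\,q)=q$.

Applying (E3) to $\mathsf{succ}$ gives paths
$$\varepsilon(z):\mathsf{succ}(\mathsf{pred}_1z)=z.$$
Any paths with these endpoints would serve.

**The eliminator.** We assume the standard induction principle of $\mathbb Z_b$ (see [KK] for the general schema). For a type family $P$ over $\mathbb Z_b$, its premises are a point $p_0:P(0)$, maps

$$S_z:P(z)\to P(\mathsf{succ}\,z),\qquad L_z:P(z)\to P(\mathsf{pred}_1z),\qquad R_z:P(z)\to P(\mathsf{pred}_2z),$$

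and, for all $z$ and all $u:P(z)$, paths

$$\mathsf{sec}(z)_*\big(L_{\mathsf{succ}\,z}(S_z\,u)\big)=u,\tag{1}$$

$$\mathsf{ret}(z)_*\big(S_{\mathsf{pred}_2z}(R_z\,u)\big)=u.\tag{2}$$

It returns $h:\prod_zP(z)$ with $h(0)\equiv p_0$ and $h(\mathsf{succ}\,z)\equiv S_z(h\,z)$. We never need the other computation rules.

## 3. Proof of the main theorem

Equation (1) can be solved for $S$ in terms of $L$, and equation (2) for $R$ in terms of $S$. So we start with $L$.

**Lemma 1.** *Let $P$ be any type family over $\mathbb Z_b$, with a point $p_0:P(0)$ and equivalences $d_z:P(z)\simeq P(\mathsf{succ}\,z)$. Then $P$ has a section.*

*Proof.* Using (E1) and (E2), define three families of equivalences, one after another:

$$
\begin{aligned}
L_z&:\equiv\big(\varepsilon(z)_*\circ d_{\mathsf{pred}_1z}\big)^{-1}&&:\ P(z)\simeq P(\mathsf{pred}_1z),\\
S_z&:\equiv\big(\mathsf{sec}(z)_*\circ L_{\mathsf{succ}\,z}\big)^{-1}&&:\ P(z)\simeq P(\mathsf{succ}\,z),\\
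R_z&:\equiv\big(\mathsf{ret}(z)_*\circ S_{\mathsf{pred}_2z}\big)^{-1}&&:\ P(z)\simeq P(\mathsf{pred}_2z).
\end{aligned}
$$

Equations (1) and (2) both have the form $e(e^{-1}u)=u$, so the eliminator applies. ∎

**Lemma 2.** *Let $s:T\simeq T$ and $f,g:\mathbb Z_b\to T$. Suppose that $f(0)=g(0)$, and that $f(\mathsf{succ}\,z)=s(f\,z)$ and $g(\mathsf{succ}\,z)=s(g\,z)$ for all $z$. Then $f(z)=g(z)$ for all $z$.*

*Proof.* By (E4) and then (E2),
$$(f\,z=g\,z)\ \simeq\ \big(s(f\,z)=s(g\,z)\big)\ \simeq\ \big(f(\mathsf{succ}\,z)=g(\mathsf{succ}\,z)\big).$$
Apply Lemma 1 to $P(z):\equiv(f\,z=g\,z)$. ∎

*Proof of Theorem A.* By (E3), $s$ is an equivalence. Apply Lemma 2 with $g:\equiv\mathsf{rec}(T,t,s)$, and then function extensionality. ∎

## 4. Comparison with the signed integers

The type $\mathbb Z_w$ has constructors $0$, $\mathsf{strpos}(n)$ and $\mathsf{strneg}(n)$ for $n:\mathbb N$. They represent $0$, $n+1$ and $-(n+1)$. Theorem B follows by the usual normalisation argument, as in [AS, §3].

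*Proof of Theorem B.* Define $\sigma:\mathbb Z_w\to\mathbb Z_w$ by

$$\mathsf{strneg}(n+1)\mapsto\mathsf{strneg}(n),\quad \mathsf{strneg}(0)\mapsto0,\quad 0\mapsto\mathsf{strpos}(0),\quad \mathsf{strpos}(n)\mapsto\mathsf{strpos}(n+1).$$

Reading the four clauses backwards defines its inverse. Let $\mathsf{nf}:\equiv\mathsf{rec}(\mathbb Z_w,0,\sigma)$, and define $i:\mathbb Z_w\to\mathbb Z_b$ by

$$i(0):\equiv0,\qquad i(\mathsf{strpos}\,n):\equiv\mathsf{succ}^{\,n+1}(0),\qquad i(\mathsf{strneg}\,n):\equiv\mathsf{pred}_1^{\,n+1}(0).$$

We have $i(\sigma w)=\mathsf{succ}(i\,w)$, by $\varepsilon$ in the first two clauses for $\sigma$ and by reflexivity in the last two. So $i\circ\mathsf{nf}$ fixes $0$ and commutes with $\mathsf{succ}$. The identity does too, and Lemma 2 gives $i(\mathsf{nf}\,z)=z$.

For the other composite, we have $\mathsf{nf}(\mathsf{succ}\,z)\equiv\sigma(\mathsf{nf}\,z)$. Hence
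$$\sigma(\mathsf{nf}(\mathsf{pred}_1z))\equiv\mathsf{nf}(\mathsf{succ}(\mathsf{pred}_1z))=\mathsf{nf}\,z,$$
so $\mathsf{nf}(\mathsf{pred}_1z)=\sigma^{-1}(\mathsf{nf}\,z)$. Induction on $n$ now gives $\mathsf{nf}(i\,w)=w$ for $w\equiv\mathsf{strpos}(n)$ and $w\equiv\mathsf{strneg}(n)$. The case $w\equiv0$ is immediate.

Thus $\mathbb Z_b\simeq\mathbb Z_w\simeq\mathbb N+\mathbf 1+\mathbb N$, which is a set. ∎

## 5. Why the order matters

The obvious way to prove Lemma 1 is to set $S:\equiv d$. Equation (2) can still be solved for $R$. But equation (1) then prescribes $L$ only at indices of the form $\mathsf{succ}\,z$, whereas $L$ must be defined at every index. One therefore defines $L$ by the formula above and has to *verify* (1). That verification uses two further ingredients:

$$\varepsilon(\mathsf{succ}\,z)=\mathsf{ap}_{\mathsf{succ}}(\mathsf{sec}\,z),\tag{3}$$

$$(\mathsf{ap}_{\mathsf{succ}}\,p)_*(d_x\,v)=d_y(p_*v)\qquad\text{for }p:x=y,\ v:P(x).\tag{4}$$

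Equation (4) follows by path induction. Equation (3) is the triangle identity, an equation between paths in a type not yet known to be a set. To obtain it one upgrades $\mathsf{succ}$ to a half-adjoint equivalence, by the two-dimensional argument of [HoTT, Theorem 4.2.3].

Section 3 omits (3), (4) and the calculation combining them. In their place it takes one more inverse. This is possible because uniqueness asks only for *some* section of $P$, so there is no reason to insist on $S\equiv d$.

The section of Lemma 1 therefore does not compute judgmentally to $d$ on successors. The propositional computation rule can be recovered afterwards, although nothing above needs it.

**Proposition 3.** *The section $h$ of Lemma 1 satisfies $h(0)\equiv p_0$ and $h(\mathsf{succ}\,z)=d_z(h\,z)$.*

*Proof.* It suffices to show $S_zu=d_zu$. Equation (3) now holds because $\mathbb Z_b$ is a set. Put $x:\equiv\mathsf{pred}_1(\mathsf{succ}\,z)$ and $v:\equiv L_{\mathsf{succ}\,z}(S_zu):P(x)$. The definition of $L$, followed by (3), (4) and (1), gives
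$$S_zu=\varepsilon(\mathsf{succ}\,z)_*(d_xv)=(\mathsf{ap}_{\mathsf{succ}}(\mathsf{sec}\,z))_*(d_xv)=d_z(\mathsf{sec}(z)_*v)=d_zu.\qquad∎$$

The proof of Lemma 1 also shows why two predecessors help. With a single predecessor and no further constructor, $R$ would have to be $L$, and the system (1), (2) would be circular. That type is in fact not a set ([BGW]; see [AS, §1.2]), although (E1)–(E4) apply to it equally well.

## 6. The half-adjoint integers

The type $\mathbb Z_h$ [AS, Definition 1.2] has constructors $0$, $\mathsf{succ}$, $\mathsf{pred}$ and

$$\mathsf{sec}(z):\mathsf{pred}(\mathsf{succ}\,z)=z,\qquad \mathsf{ret}(z):\mathsf{succ}(\mathsf{pred}\,z)=z,$$

$$\mathsf{coh}(z):\mathsf{ap}_{\mathsf{succ}}(\mathsf{sec}\,z)=\mathsf{ret}(\mathsf{succ}\,z).$$

To state its eliminator, let $P$ be a family over $\mathbb Z_h$ and write $v=_pu$ for $p_*v=u$. A family of maps $S_z:P(z)\to P(\mathsf{succ}\,z)$ acts on dependent paths. For $p:x=y$, the action
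$$S^\sharp_p:(v=_pu)\to\big(S_xv=_{\mathsf{ap}_{\mathsf{succ}}p}S_yu\big)$$
is defined by path induction, with $S^\sharp_{\mathsf{refl}}:\equiv\mathsf{ap}_{S_x}$.

The premises of the eliminator are a point $p_0:P(0)$, maps $S_z:P(z)\to P(\mathsf{succ}\,z)$ and $L_z:P(z)\to P(\mathsf{pred}\,z)$, and, for all $z$ and $u:P(z)$, paths

$$\alpha_z(u):L_{\mathsf{succ}\,z}(S_zu)=_{\mathsf{sec}\,z}u,\qquad \beta_z(u):S_{\mathsf{pred}\,z}(L_zu)=_{\mathsf{ret}\,z}u,$$

together with a path

$$\mathsf{coh}(z)_*\big(S^\sharp_{\mathsf{sec}\,z}(\alpha_z(u))\big)=\beta_{\mathsf{succ}\,z}(S_zu).\tag{5}$$

The transport in (5) is taken in the family
$$q\ \mapsto\ \big(S_{\mathsf{pred}(\mathsf{succ}\,z)}(L_{\mathsf{succ}\,z}(S_zu))=_qS_zu\big),\qquad q:\mathsf{succ}(\mathsf{pred}(\mathsf{succ}\,z))=\mathsf{succ}\,z.$$
The eliminator returns a section $h$ with $h(0)\equiv p_0$ and $h(\mathsf{succ}\,z)\equiv S_z(h\,z)$.

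This system is also triangular, because (5) can be solved for $\alpha$.

**Lemma 4.** *Let $P$ be any type family over $\mathbb Z_h$, with a point $p_0:P(0)$ and equivalences $S_z:P(z)\simeq P(\mathsf{succ}\,z)$. Then $P$ has a section $h$ with $h(0)\equiv p_0$ and $h(\mathsf{succ}\,z)\equiv S_z(h\,z)$.*

*Proof.* Put
$$L_z:\equiv\big(\mathsf{ret}(z)_*\circ S_{\mathsf{pred}\,z}\big)^{-1},$$
and let $\beta_z(u)$ be the corresponding path $e(e^{-1}u)=u$. Every $S^\sharp_p$ is an equivalence, by path induction on $p$ and (E4). So we may put
$$\alpha_z(u):\equiv\big(\mathsf{coh}(z)_*\circ S^\sharp_{\mathsf{sec}\,z}\big)^{-1}\big(\beta_{\mathsf{succ}\,z}(S_zu)\big).$$
Then (5) also has the form $e(e^{-1}w)=w$, and the eliminator applies. ∎

**Theorem C.** *Theorems A and B hold with $\mathbb Z_h$ in place of $\mathbb Z_b$. In particular, $\mathbb Z_h\simeq\mathbb Z_w$ and $\mathbb Z_h$ is a set.*

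*Proof.* Lemma 4, applied to the constant family $T$ with $S_z:\equiv s$, supplies $\mathsf{rec}(T,t,s)$ and its two computation rules. Besides these, the proofs of Lemma 2 and Theorems A and B use only three things: Lemma 1, the fact that $\mathsf{succ}$ is an equivalence, and the paths $\varepsilon$. They therefore apply with Lemma 4, $\mathsf{pred}$ and $\mathsf{ret}$ in place of Lemma 1, $\mathsf{pred}_1$ and $\varepsilon$. ∎

## References

- **[AS]** T. Altenkirch and L. Scoccola, *The integers as a higher inductive type*, LICS 2020. arXiv:2007.00167, whose numbering we follow.
- **[BBGS]** M. Bezem, U. Buchholtz, D. R. Grayson and M. Shulman, *Construction of the circle in UniMath*. arXiv:1910.01856.
- **[BGW]** H. Basold, H. Geuvers and N. van der Weide, *Higher inductive types in programming*, Journal of Universal Computer Science 23 (2017).
- **[Cav]** E. Cavallo, formalisation of the bi-invertible integers in the redtt library, as cited in [AS].
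- **[HoTT]** The Univalent Foundations Program, *Homotopy Type Theory: Univalent Foundations of Mathematics*, Institute for Advanced Study, 2013.
- **[KK]** A. Kaposi and A. Kovács, *A syntax for higher inductive-inductive types*, FSCD 2018.
- **[KvR]** N. Kraus and J. von Raumer, *Path spaces of higher inductive types in homotopy type theory*, LICS 2019. arXiv:1901.06022.
- **[Lib]** The Coq-HoTT library, development of the integers as a higher inductive type. github.com/HoTT/Coq-HoTT.
- **[PA]** G. Pinyo and T. Altenkirch, *Integers as a higher inductive type*, abstract, TYPES 2018.
- **[SW]** C. Sattler and D. Wärn, *Natural numbers from integers*, LICS 2024. arXiv:2405.18388.
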